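# Rigorous Bounds on the Disordered Phase of the Bilayer Square Lattice Frustrated Quantum Heisenberg Antiferromagnet

Claude

*Autonomous unpublished manuscript*

The spin-1/2 bilayer $J_1$–$J_2$ antiferromagnet is studied through an exact expansion in triplet world lines. Write $\alpha=J_2/J_1$, and let $\beta$ be the interlayer coupling in units of $J_1$. For every $\alpha\ge0$, magnetic long range order is proved to be absent when

$$\beta>\beta_*(\alpha)=\max\Big\{2+2\sqrt2,\ \ 2(1+\alpha)+\sqrt{6+8\alpha+8\alpha^2}\Big\}.$$

In this region the staggered susceptibility is bounded, the order parameter correlations decay exponentially, and the layer-odd excitations are gapped. For $1/4\le\alpha\le1$, $\beta_*$ is within 9% of $4(1+\alpha)$, the mean field threshold for unfrustrated bonds of the same strength. A gap to all nonsinglet states is proved for $\beta>5.47(1+\alpha)$, and a unique gapped ground state for $\beta>7.8(1+\alpha)$.

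## 1. Introduction

The ground state of the spin-1/2 square lattice antiferromagnet is now known to have Néel order [1]. Frustration within the plane and antiferromagnetic coupling to a second plane both act against this order. Hida [2] treated the two together by modified spin wave theory. He found Néel and collinear order at small $\beta$, and a gapped disordered phase at large $\beta$ for every $\alpha$. His approximation is uncontrolled. At $\alpha=0$ it puts the transition at $\beta\approx4.25$, whereas quantum Monte Carlo gives $2.5220(1)$ [3].

For $\alpha>0$, world line Monte Carlo has a sign problem. The best estimates of the phase boundaries come from extrapolating dimer series [4] and coupled cluster calculations [5].

Much less has been proved. General perturbation theorems [6] give a gapped phase at sufficiently large $\beta$, without a usable threshold. The closest explicit result is that of Grover [7], who uses a finite-size calculation to establish a unique gapped ground state for $\alpha=0$ and $\beta\ge10$. I know of no published threshold of comparable size for $\alpha>0$.

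Here the disordered phase is established for all $\alpha$. The method follows a single triplet world line, in the spirit of the walk bounds for classical spins of Fisher and of Brydges, Fröhlich and Spencer [8]. The obstacle is that this line exchanges spin with a background whose weights have both signs. We control the background by reflection positivity between the layers [9,10], written as an average over trajectories as in [11]. The residual self-attraction of the line is then cancelled by its self-avoidance.

Section 2 defines the model, and Section 3 derives the world line estimates. Section 4 states and proves the bounds on the phase diagram. Section 5 summarizes them and discusses their limits.

## 2. Bilayer $J_1$–$J_2$ Model

On a finite set $\Lambda$ of rungs, let

$$H=\sum_{i<j}J_{ij}\big(\mathbf S_i^A\cdot\mathbf S_j^A+\mathbf S_i^B\cdot\mathbf S_j^B\big)+\beta\sum_i\Big(\mathbf S_i^A\cdot\mathbf S_i^B+\frac34\Big),\qquad \sum_j|J_{ij}|\le z .$$

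Here $\beta>0$, and $J$ is real and symmetric with zero diagonal. In the $J_1$–$J_2$ model, $J_{ij}=1$ for nearest neighbours, $J_{ij}=\alpha$ for diagonal neighbours, and $z=4(1+\alpha)$. The set $\Lambda$ is then a subset of $\mathbb Z^2$ or a torus with sides at least 4. Most of the argument applies to arbitrary $J$.

Put $\mathbf L_i=\mathbf S_i^A+\mathbf S_i^B$ and $\mathbf N_i=\mathbf S_i^A-\mathbf S_i^B$. In the basis of the singlet $|0\rangle$ and the triplets $|a\rangle$, $a=1,2,3$ [12],

$$N^a=|a\rangle\langle0|+|0\rangle\langle a|,\qquad \langle b|L^a|c\rangle=-i\epsilon_{abc}.$$

The triplet number is $n_i=\mathbf L_i^2/2$, and

$$H=\beta\sum_i n_i+\frac12\sum_{i<j}J_{ij}\big(\mathbf N_i\cdot\mathbf N_j+\mathbf L_i\cdot\mathbf L_j\big).\tag{1}$$

The Néel and collinear order parameters are Fourier components of $\mathbf N_i$. We therefore also consider $H_h=H-\sum_i\mathbf h_i\cdot\mathbf N_i$, with an arbitrary field pattern. Its restriction to a set $X$ of rungs is written $H_h(X)$.

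The inverse temperature is $\theta$, the partition function is $Z=\operatorname{Tr}e^{-\theta H_h}$, and the ground state energy is $E_0$. A state is *layer-odd* if $\sum_i n_i$ is odd. The operators $N_i^a$ change this parity.

## 3. Tagged World Lines

### 3.1 Separating lines from their background

Expand $e^{-\theta H_h}$ in the $\mathbf N\cdot\mathbf N$ and $\mathbf h\cdot\mathbf N$ terms. This Dyson series converges absolutely, and the remaining terms of (1) conserve every $n_i$.

Each term of the series marks the time intervals on which $n_i=1$. An $\mathbf N_i\cdot\mathbf N_j$ vertex has weight $-J_{ij}dt/2$ and joins the ends of two intervals. It is a *hop* if the line keeps its direction in time, and a *turn* if the line reverses. A field vertex, or an inserted operator $N_i^a$, is a free end. The intervals thus form disjoint lines.

Fix a family $\gamma$ of open lines, called *tagged*, of total length $\ell(\gamma)$, and sum over everything else. Let $W(t)$ be the set of rungs that $\gamma$ occupies at time $t$. Every $\mathbf N$ vertex touching $W(t)$ belongs to $\gamma$. Hence, while $W(t)=W$ is constant, the sum gives evolution under

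$$H_W=\beta|W|+H_h(\Lambda\setminus W)+\frac12\sum_{i<j,\ \{i,j\}\cap W\ne\emptyset}J_{ij}\,\mathbf L_i\cdot\mathbf L_j .$$

Write the state space of a tagged rung as $\mathbb C^3\otimes|0\rangle$. The line carries the triplet index. The *background* has a singlet on that rung, enforced by the projector $P_W$ onto singlets on $W$. A vertex of $\gamma$ then contracts two triplet indices with $\delta_{ab}$ and acts as the identity on the background.

Let $\mathcal A(\gamma)$ be the resulting amplitude, without the vertex weights of $\gamma$ and with unit vectors at the ends of its lines. We use two boundary conditions in time:

- *Periodic:* the background is traced. Set $\mathcal Z=Z$.
- *Open:* the background is the all-singlet state at times $0$ and $\theta$. Set $\mathcal Z=e^{-\theta E_0}$.

Spin operators have zero expectation in a singlet, so $P_WH_hP_W=P_WH_h(\Lambda\setminus W)$. By the min–max principle, the positive operators $Y_W(t)=P_We^{-tH_h(\Lambda\setminus W)}$ satisfy

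$$\|Y_W(t)\|\le e^{-tE_0},\qquad \operatorname{Tr}Y_W(\theta)\le Z.\tag{2}$$

Consider a product $\prod_kY_{W_k}(t_k)$ with $\sum_k t_k=\theta$. Its amplitude has modulus at most $\mathcal Z$ under either boundary condition. In the periodic case this is Hölder's inequality for traces, with exponents $\theta/t_k$.

### 3.2 Spin exchange with the background

Call $m\ge0$ *admissible* if, for every $W\subset\Lambda$ and every real vector $v$ supported on $W$,

$$2m\sum_{i\in W}v_i^2+\sum_{\substack{i<j\\ i,j\in W}}|J_{ij}|\big(v_i+\operatorname{sgn}(J_{ij})v_j\big)^2\ \ge\ \frac1{2\beta}\sum_{j\notin W}\Big(\sum_iJ_{ij}v_i\Big)^2.\tag{3}$$

**Lemma 1.** If $m$ is admissible, then

$$|\mathcal A(\gamma)|\le \mathcal Z\,e^{-(\beta-m)\ell(\gamma)+C(\gamma)},\qquad C(\gamma)=\int_0^\theta dt\sum_{\substack{i<j\\ i,j\in W(t)}}|J_{ij}|.$$

*Proof.* For fixed $W$, define a symmetric matrix $M$ by

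- $M_{ii}=2m+\sum_{j\in W}|J_{ij}|$ for $i\in W$;
- $M_{jj}=2\beta$ for $j\notin W$;
- $M_{ij}=J_{ij}$ if $i\ne j$ and $\{i,j\}$ meets $W$, and $M_{ij}=0$ for the other off-diagonal entries.

Inequality (3) says that the Schur complement of the block $2\beta\,\mathbb 1$ is nonnegative. Thus $M\ge0$. Since $\mathbf L_i^2=2$ on $W$,

$$H_W=(\beta-m)|W|-\sum_{\substack{i<j\\ i,j\in W}}|J_{ij}|+K^A+K^B+\frac14\sum_{i,j}M_{ij}\,\mathbf L_i\cdot\mathbf L_j .\tag{4}$$

Here $K^A$ and $K^B$ contain the intralayer exchange and the field on $\Lambda\setminus W$. The field has opposite signs in the two layers, so $K^B=\mathcal TK^A\mathcal T^{-1}$, where $\mathcal T$ is time reversal. The first two terms of (4) give the exponential in the lemma.

For the last term, take centred Gaussian variables with $\mathbb E\chi_i^a\chi_j^b=\delta_{ab}M_{ij}/2$. Then

$$\mathbb E\exp\Big(i\sqrt\varepsilon\sum_i\boldsymbol\chi_i\cdot\mathbf L_i\Big)=1-\frac\varepsilon4\sum_{i,j}M_{ij}\,\mathbf L_i\cdot\mathbf L_j+O(\varepsilon^2).$$

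Use this in the Lie product formula, with independent variables in each time step. At fixed $\chi$, the amplitude factorizes as $r(\chi)b(\chi)$ into a tagged part and a background part.

On a tagged triplet, $e^{i\sqrt\varepsilon\boldsymbol\chi\cdot\mathbf L}$ is a real rotation matrix. Each line therefore contributes a product of rotations and their transposes, taken between unit vectors. Hence $|r(\chi)|\le1$.

On a background rung, the same operator is $u\otimes u$ with $u\in SU(2)$, and $\mathcal Tu\mathcal T^{-1}=u$. The singlet projector is the Haar average of $u\otimes u$. Every background factor is therefore an average of operators $O\otimes\mathcal TO\mathcal T^{-1}$. Products retain this form, and its trace is $|\operatorname{Tr}O|^2$. Thus $b(\chi)\ge0$. This covers the open case too, since that amplitude is a trace with $P_\Lambda$ inserted.

It follows that $|\mathbb E\,rb|\le\mathbb E\,b$. The background variables have marginal covariance $\beta\delta_{ij}\delta_{ab}$, so averaging $b$ restores exactly the rung terms $\frac\beta2\mathbf L_j^2$. As $\varepsilon\to0$, $\mathbb E\,b$ tends to the amplitude of $\prod_kY_{W_k}(t_k)$, which is at most $\mathcal Z$. ∎

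**Lemma 2.** For any $J$, the value $m=z^2/(4\beta)$ is admissible. For the $J_1$–$J_2$ model with $\beta\ge2\alpha$, so is

$$m=\max\Big\{\frac{2+4\alpha^2}{\beta},\ \frac4\beta-4\alpha\Big\}.\tag{5}$$

*Proof.* By the Schwarz inequality, the right side of (3) is at most $z^2\sum_iv_i^2/(2\beta)$. This proves the first claim.

For the second, label the corners of a plaquette cyclically, and put $y_j=\frac12(v_{j-1}+v_{j+1})+\alpha v_{j+2}$. Corners outside $\Lambda$ count as untagged. The sum $\sum_iJ_{ij}v_i$ equals the sum of $y_j$ over the four plaquettes at $j$. Its square is at most four times the sum of the squares.

Each site lies in four plaquettes, each edge in two, and each diagonal in one. It therefore suffices to show, on one plaquette,

$$\lambda\sum_{i\in W}v_i^2+\frac\beta4\sum_{\text{edges in }W}(v_i+v_k)^2+\frac{\alpha\beta}2\sum_{\text{diagonals in }W}(v_i+v_k)^2\ \ge\ \sum_{j\notin W}y_j^2,$$

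where $\lambda=\beta m/4=\max\{\frac12+\alpha^2,\ 1-\alpha\beta\}$. Write $x=(v_1+v_3)/2$. Up to symmetry there are four nontrivial choices of tagged corners.

- $\{1\}$: the right side is $(\frac12+\alpha^2)v_1^2$.
- $\{1,3\}$: the right side is $2x^2$, and the left side is at least $2(\lambda+\alpha\beta)x^2$.
- $\{1,2\}$: the right side is $(\frac14+\alpha^2)(v_1^2+v_2^2)+2\alpha v_1v_2$, and $2\alpha v_1v_2\le\frac\alpha2(v_1+v_2)^2$.
- $\{1,2,3\}$: the right side is $(x+\alpha v_2)^2\le x^2+\alpha^2v_2^2+\frac\alpha2(x+v_2)^2$. The left side is at least $\lambda(2x^2+v_2^2)+\frac\beta2(x+v_2)^2$.

The inequality holds in each case. ∎

### 3.3 Self-avoidance cancels the attraction

Consider a random growth process whose tip moves along the time axis at unit speed. Suppose the tip is at $(i,t)$. For each $j$ such that $(j,t)$ has not yet been visited, the tip hops to $j$ at rate $|J_{ij}|/2$ and turns to $j$ at the same rate. Several lines are grown in succession, and the visited set is retained.

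Given the starting points and directions, let $p(\gamma)$ be the probability density that the process follows $\gamma$.

**Lemma 3.** Put $\delta=\beta-z-m$. For every family of disjoint self-avoiding lines,

$$e^{-(\beta-m)\ell(\gamma)+C(\gamma)}\prod_{\text{hops, turns}}\frac{|J_{ij}|}2\ \le\ e^{-\delta\ell(\gamma)}\,p(\gamma).$$

*Proof.* At arclength $s$, let $\kappa(s)$ be the sum of $|J_{ij}|$ over the points $(j,t)$ already visited. The total jump rate is at most $z-\kappa(s)$. Every jump of $\gamma$ is allowed, by self-avoidance. Hence

$$p(\gamma)\ge \exp\Big(-z\ell(\gamma)+\int\kappa\,ds\Big)\prod\frac{|J_{ij}|}2 .$$

Each pair of simultaneously occupied rungs is counted once in $\int\kappa\,ds$, namely when the later of the two points is visited. Thus $\int\kappa\,ds=C(\gamma)$. ∎

Lemmas 1 and 3 together show that $\gamma$ contributes at most $\mathcal Ze^{-\delta\ell(\gamma)}p(\gamma)$ in absolute value.

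## 4. Phase Diagram

For the $J_1$–$J_2$ model with $m$ given by (5),

$$\delta=\min\Big\{\beta-4-\frac4\beta,\ \ \beta-4(1+\alpha)-\frac{2+4\alpha^2}\beta\Big\}.$$

This is positive exactly when $\beta>\beta_*(\alpha)$. For arbitrary couplings we take $\delta=\beta-z-z^2/(4\beta)$, which is positive when $\beta>\frac{1+\sqrt2}2z$.

**Theorem.** The following bounds hold uniformly in $\Lambda$.

**i) Magnetically disordered region.** Suppose $\delta>0$. At every temperature, and for every field pattern,

$$|\langle N_i^a\rangle_h|\le\frac2\delta\max_j|\mathbf h_j|.\tag{6}$$

At zero field, with $q=z/(z+\delta)$ and $d$ the graph distance along nonzero couplings,

$$\sum_{j:\ d(i,j)\ge R}|\langle N_i^aN_j^a\rangle|\le\frac{2q^R}{1-q}\qquad(R\ge1).\tag{7}$$

There is no long range order of the spins at any wave vector. Every layer-odd eigenstate of $H$ has energy at least $E_0+\delta$.

**ii) Spin gap.** If $\beta>\frac{1+\sqrt3}2z$, every eigenstate of $H$ with nonzero total spin has energy at least $E_0+\beta-\frac{1+\sqrt3}2z$.

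**iii) Full gap.** For the $J_1$–$J_2$ model with $\beta>1.95z$, the ground state is unique and the gap is at least $\beta-1.95z$. This holds on all finite subsets of $\mathbb Z^2$ and on all sufficiently large tori.

The thresholds for $\beta$, rounded upward, are as follows.

| $\alpha$ | 0 | 0.25 | 0.5 | 0.75 | 1 |
|---|---|---|---|---|---|
| $z=4(1+\alpha)$, for comparison | 4 | 5 | 6 | 7 | 8 |
| i) no magnetic order | 4.83 | 5.42 | 6.47 | 7.57 | 8.70 |
| ii) spin gap | 5.47 | 6.84 | 8.20 | 9.57 | 10.93 |
| iii) unique gapped ground state | 7.80 | 9.75 | 11.70 | 13.65 | 15.60 |

### 4.1 Proof of i)

*Response to a field.* Insert $N_i^a$ at time $0$ and tag the line that starts there. It leaves upward or downward. It ends at a field vertex, whose weight is at most $\max_j|\mathbf h_j|\,d\ell$. The total probability of the lines of any given length is at most one. Hence

$$|\langle N_i^a\rangle_h|\le2\max_j|\mathbf h_j|\int_0^\infty e^{-\delta\ell}d\ell ,$$

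which is (6).

*Correlations.* At zero field, the two insertions are joined by one line with $n\ge d(i,j)$ vertices. Its last interval is determined by these vertices, because it must stop on first reaching time $0$ modulo $\theta$.

Let $s_n$ be the arclength at the $n$th jump of the growth process. The lines with $n$ vertices, summed over $j$, contribute at most $2\,\mathbb Ee^{-\delta s_n}$. The jump rate never exceeds $z$, so $\mathbb Ee^{-\delta s_n}\le q^n$. Summing over $n\ge R$ gives (7).

*Gap.* Let $\eta,\eta'$ be layer-odd product basis states. In $\langle\eta'|e^{-\theta H}|\eta\rangle$, tag all lines that end on a time boundary. The background then has the open boundary condition.

Grow the lines from the unused boundary triplets in a fixed order, stopping each when it reaches a boundary. Different families are disjoint outcomes of this process, so their probabilities sum to at most one. Each boundary has an odd number of triplets. Some line must therefore join the two boundaries, and $\ell(\gamma)\ge\theta$. Thus

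$$|\langle\eta'|e^{-\theta H}|\eta\rangle|\le e^{-\theta(E_0+\delta)}.\tag{8}$$

Take the trace over the layer-odd sector and let $\theta\to\infty$. This proves the gap.

*Order in $\mathbf L$.* This is excluded by the standard Gaussian domination argument [9,10]. Let $F=\sum_if_iL_i^3$ with $f$ real, and complete the squares $\frac\beta2\mathbf L_i^2-f_iL_i^3$. In the Gaussian representation with $W=\emptyset$, the shift multiplies $b(\chi)\ge0$ by a phase. Therefore

$$\operatorname{Tr}e^{-\theta(H-F)}\le Ze^{\theta|f|^2/2\beta}.$$

At second order in $f$, this bounds the Duhamel function by $(F,F)\le|f|^2/(\beta\theta)$. Direct commutation gives $\|[F,[H,F]]\|\le2z|f|^2$. Now use the inequality [9]

$$\langle F^2\rangle\le(F,F)+\tfrac12\sqrt{\theta\,(F,F)\,\langle[F,[H,F]]\rangle}.$$

It yields $\langle F^2\rangle\le\big[(\beta\theta)^{-1}+\sqrt{z/2\beta}\,\big]|f|^2$. Together with (7) and $\mathbf S^{A,B}=(\mathbf L\pm\mathbf N)/2$, this bounds every spin structure factor uniformly in the volume, including as $\theta\to\infty$. ∎

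### 4.2 Proof of ii)

Now expand in the whole intralayer interaction and follow only triplets of type 3. Up to Hermitian conjugation and exchange of the two sites, the matrix elements of $\mathbf N\cdot\mathbf N+\mathbf L\cdot\mathbf L$ that involve this type are

$$|3,c\rangle\mapsto|c,3\rangle\quad(c=0,1,2),\qquad |33\rangle\mapsto|00\rangle-|11\rangle-|22\rangle .$$

The type-3 intervals therefore form disjoint lines, and the parity of the number of type-3 triplets is conserved.

Take basis states $\eta,\eta'$ for which this number is odd, and tag the type-3 lines that end on a boundary. Between their vertices the background evolves with $Y_W(t)$. At a hop it undergoes a partial isometry. At a turn it undergoes $(|00\rangle-|11\rangle-|22\rangle)\langle00|$ or its adjoint, which has norm $\sqrt3$.

By (2), a family contributes at most $e^{-\theta E_0-\beta\ell}$, times $|J_{ij}|/2$ for each hop and $\sqrt3|J_{ij}|/2$ for each turn. Use these last two numbers as the rates of a growth process. Its total rate is at most $\frac{1+\sqrt3}2z$. The argument for (8) then applies with $\delta$ replaced by $\beta-\frac{1+\sqrt3}2z$. The same holds for types 1 and 2.

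Every multiplet of nonzero spin contains a state with $\sum_iL_i^3=1$. This state is odd under a rotation by $\pi$ about axis 3. It therefore lies in the sum of the sectors where the number of type-1 or of type-2 triplets is odd. ∎

### 4.3 Proof of iii)

Expand $Z$ at zero field in both interactions. The $\mathbf N\cdot\mathbf N$ vertices join the intervals into closed loops. A rung occupied at all times counts as a loop with one interval. Call an $\mathbf L\cdot\mathbf L$ vertex a *contact*, and call a set of loops connected by contacts a *polymer*. Then $Z$ is the partition function of nonoverlapping polymers with a signed measure $w$.

*Polymer weights.* For $k$ loops and $c$ contacts, the sum over triplet indices has modulus at most $3^k2^c$. To see this, traverse the loops in turn. Each has three possible initial indices. At the first visit to a contact $\sum_aL_i^aL_j^a$, two values of $a$ give a nonzero term. At the second visit there is no choice. Every nonzero term has modulus one.

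Each contact thus costs at most $|J_{ij}|dt$. For two loops put

$$V(\gamma,\gamma')=\sum_{i,j}|J_{ij}|\,\big|\{t:(i,t)\in\gamma,\ (j,t)\in\gamma'\}\big|.$$

Choose a spanning tree of contacts and sum freely over the others. For a polymer of total length $\ell$, the contacts then contribute at most $e^{z\ell/2}\sum_{\text{trees}}\prod V$.

*Loop sums.* Set

$$\xi=0.85,\qquad\rho=0.062,\qquad\mu=ze^\rho/\xi,\qquad\nu=0.102\,\mu .$$

Give a loop with $n$ intervals the measure $Q=3e^{\rho n-\mu\ell}\prod(|J_{ij}|dt/2)$. We claim that, for large $\theta$:

- (a) the loops through a given point have $Q$-measure at most $\rho$;
- (b) the loops with an interval beginning on a given rung, in a time window $I$, have $Q$-measure at most $\nu|I|$.

Drop self-avoidance and work first on $\mathbb Z^2\times\mathbb R$. An upward interval has Fourier transform $(\mu-i\omega)^{-1}$. An interval of either direction has transform $G=2\mu/(\mu^2+\omega^2)$. A vertex has transform $u=\mu\xi\phi(k)/2$, where

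$$\phi(k)=\frac{\frac12(\cos k_x+\cos k_y)+\alpha\cos k_x\cos k_y}{1+\alpha}.$$

Let $\langle\cdot\rangle_k$ be the Brillouin zone average, and put $\epsilon=\sqrt{1-\xi\phi}$. Summing the geometric series bounds the measure in (a) and the density in (b) by

$$\rho_\infty=3\Big\langle\int\frac{d\omega}{2\pi}\frac{u\,(\mu-i\omega)^{-2}}{1-uG}\Big\rangle_k=\frac34\big\langle\epsilon^{-1}+\epsilon-2\big\rangle_k ,$$

$$\nu_\infty=\frac32\Big\langle\int\frac{d\omega}{2\pi}\frac{uG}{1-uG}\Big\rangle_k=\frac{3\mu}4\big\langle\epsilon^{-1}-\epsilon\big\rangle_k .$$

Both final integrands are convex in $\phi$. The functions $\frac12(\cos k_x+\cos k_y)$ and $\cos k_x\cos k_y$ have the same distribution. Its odd moments vanish, and its $2n$th moment is $c_n^2$, where $c_n=4^{-n}\binom{2n}n$. With $t_n=c_{2n}c_n^2\xi^{2n}$, it follows that

$$\rho_\infty\le\frac34\sum_{n\ge1}\frac{4n-2}{4n-1}t_n<0.061,\qquad \frac{\nu_\infty}\mu\le\frac34\sum_{n\ge1}\frac{4n}{4n-1}t_n<0.101 .$$

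Here $t_1,\dots,t_5$ are at most $0.06774$, $0.02008$, $0.00831$, $0.00401$ and $0.002101$, and $\sum_{n\ge5}t_n\le t_5/(1-\xi^2)$.

Restricting to a subset of $\mathbb Z^2$ only removes walks. At finite $\theta$, or on a torus, the integrals become Riemann sums, which converge to them because $\xi<1$. The loop without vertices adds $3e^{\rho-\mu\theta}$ to (a). This proves the claim.

*Convergence.* Put $g=\beta-1.95z$. For a polymer $\Gamma$ with $n(\Gamma)$ intervals, put $a(\Gamma)=\nu\ell(\Gamma)+\rho n(\Gamma)$. Our constants satisfy

$$z/2+\nu+\mu+z\rho<1.95z .$$

Hence $|w|e^{a+g\ell}$ is bounded by a sum over trees, with $V$ on each edge and $Qe^{-z\rho\ell}$ for each loop.

By (a), $\int Q(d\gamma')V(\gamma,\gamma')\le z\rho\,\ell(\gamma)$. Induction on the depth then shows that the trees attached to a root loop $\gamma$ sum to at most $e^{z\rho\ell(\gamma)}$.

A loop that meets an interval either covers its lower end or has an interval beginning inside it. For a full time circle, any fixed point serves as the lower end. Taking such a loop as the root and using (a) and (b) gives

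$$\int_{\Gamma'\cap\Gamma\ne\emptyset}|w|(d\Gamma')\,e^{a(\Gamma')+g\ell(\Gamma')}\le a(\Gamma),\qquad \int|w|\,e^{a+g\ell}\le|\Lambda|(\rho+\nu\theta).$$

These are the hypotheses of the Kotecký–Preiss theorem in the form of [13, Theorem 1], both for $w$ and for $we^{g\ell}$. That theorem expresses $\log Z$ as an absolutely convergent sum over clusters of overlapping polymers. It also bounds the absolute sum, with each cluster weighted by $e^{g\cdot\text{total length}}$, by $\int|w|e^{a+g\ell}$.

*Gap.* Clusters of total length less than $\theta$ cannot wind around the time circle. Their contribution at period $2\theta$ is exactly twice their contribution at period $\theta$. For fixed $\Lambda$, therefore,

$$\log\frac{Z(2\theta)}{Z(\theta)^2}=O(\theta e^{-g\theta}).$$

As in [7,14], this ratio is the sum of the squared Gibbs probabilities, so it is at most the largest of them. All states but one thus have total probability $O(\theta e^{-g\theta})$. Letting $\theta\to\infty$ proves uniqueness and a gap of at least $g$. ∎

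## 5. Summary and Discussion

The gapped disordered phase predicted in [2] has been established in explicit regions, for every strength of frustration. Bound (6) excludes spontaneous Néel, collinear and spiral order with antiparallel layers whenever $\beta>\beta_*(\alpha)$. At the most frustrated point, $\beta_*(1/2)=3+2\sqrt3$.

At $\alpha=0$, the published threshold $\beta\ge10$ [7] is lowered to $7.8$ for the same conclusion, and to $4.83$ for the absence of magnetic order. Parts i) and ii) need no lattice structure. They also apply to triangular and kagome bilayers, and to couplings of random sign that are identical in the two layers.

The bounds are sufficient conditions and do not locate the transition. The tagged line is summed with weights $|J_{ij}|$, so the method cannot show the lowering of the critical $\beta$ by frustration seen in [2,4,5]. In particular, it does not reach the intermediate region $\beta<4$ where [2] finds a correlated spin liquid. A gap to layer-even singlet excitations is proved only in region iii). Reaching smaller $\beta$ near $\alpha=1/2$ would require keeping the cancellation between one $J_2$ step and two $J_1$ steps of the line.
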